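\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Roman{externaltheorem}}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\operatorname{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
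\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tT}{\widetilde T}
\newcommand{\tN}{\widetilde N}

\begin{document}
\title[A short proof of the sharp scalar-integral bound]
{Integral of Scalar Curvature: A Short Proof of the Sharp Asymptotic
Bound and Its Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be complete and noncompact, with nonnegative sectional
curvature and $3\le n\le6$. Guoyi Xu proved that
$r^{2-n}\int_{B_p(r)}\Sc\,dV$ converges as $r\to\infty$, bounded the
limit by $4\pi\omega_{n-2}(\chi(M)-\AVR)$ and by
$8\pi\omega_{n-2}(1-\AVR)$, and found the equality cases of the second
bound. We give a short proof of the whole theorem. A monotonicity
formula produces the limit in every dimension, and one induction
evaluates all boundary terms of the Gauss--Bonnet--Chern formula at
infinity. For $n=4,5$ the argument also gives the exact deficit in the
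first bound.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Cohn-Vossen \cite{CV} showed that a complete noncompact surface
$\Sigma$ of nonnegative curvature has total curvature at most
$2\pi\chi(\Sigma)$. The deficit can be read from the growth of area
\cite{Hartman}. Write $\Sc$ for scalar curvature and $\omega_n$ for the
volume of the unit ball of $\R^n$, with $\omega_0=1$, and put
\[
\AVR(M^n,g)=\lim_{r\to\infty}\frac{\Vol B_p(r)}{\omega_nr^n}.
\]
Then $\int_\Sigma\Sc\,dA=4\pi(\chi(\Sigma)-\AVR(\Sigma))$.

Yau \cite[Problem~9]{Yau} asked whether the scale-invariant quantity
$r^{2-n}\int_{B_p(r)}\Sc\,dV$ stays bounded when $\Ric\ge0$. It need
not; see \cite{XuCollapse}, and the introduction of \cite{Xu} for the
examples of Hao--Zhu and Cheng. Under nonnegative sectional curvature,
boundedness follows from a theorem of Petrunin \cite{Petrunin}, which
Jiang--Li \cite{JiangLi} and Hu \cite{HuBalls} refined in terms of the
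volume ratio.

The existence of the limit, and its sharp bound for $3\le n\le6$, are
due to Guoyi Xu \cite{Xu}. Hu \cite{Hu} settled dimension three
independently, and Chan, Lee and Li \cite{CLL} obtained related
three-dimensional results. Hu and Zhang \cite{HuZhang} treated convex
hypersurfaces of every dimension. For general manifolds of dimension
four, five or six we know of no proof other than Xu's. This paper gives
a much shorter one.

Throughout, $(M^n,g)$ is smooth, complete, connected, noncompact and
without boundary, with $n\ge3$ and sectional curvature $K_g\ge0$. Put
\begin{equation}\label{eq:P}
P_0=1,\qquad P_1=\frac{\Sc}2,\qquad
P_2=\frac{|\Rm|^2-4|\Ric|^2+\Sc^2}{8}.
\end{equation}

\begin{introtheorem}\label{thm:limit}
For $k=0,1,2$ with $2k\le n$, the limit
\[
v_k=\lim_{r\to\infty}\frac1{(2\pi)^k\omega_{n-2k}\,r^{n-2k}}
\int_{B_p(r)}P_k\,dV
\]
exists in $[0,\infty)$ and does not depend on $p$. In particular
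$v_0=\AVR(M,g)$, and
\[
L(M,g):=\lim_{r\to\infty}r^{2-n}\int_{B_p(r)}\Sc\,dV
=4\pi\omega_{n-2}\,v_1 .
\]
\end{introtheorem}

By \cite{CG}, $M$ is diffeomorphic to the normal bundle of a closed,
totally convex submanifold $\cS$, a soul. Thus $\chi(M)=\chi(\cS)$.

\begin{introtheorem}\label{thm:soul}
If $\dim\cS>0$, then $\AVR(M,g)=0$ and $L(M,g)\le8\pi\omega_{n-2}$.
Equality holds if and only if $M$ is isometric to
$(\mathbb S^2,h)\times\R^{n-2}$ with $K_h\ge0$.
\end{introtheorem}

The main theorem is the following.

\begin{introtheorem}\label{thm:main}
If $3\le n\le6$, then
\begin{align}
L(M,g)&\le4\pi\omega_{n-2}\bigl(\chi(M)-\AVR(M,g)\bigr),
\label{eq:Euler}\\
L(M,g)&\le8\pi\omega_{n-2}\bigl(1-\AVR(M,g)\bigr).\label{eq:sharp}
\end{align}
Equality holds in \eqref{eq:sharp} if and only if $M$ is isometric to
$\R^n$ or to $(\mathbb S^2,h)\times\R^{n-2}$ with $K_h\ge0$. For $n=3$,
\eqref{eq:Euler} is an equality, and for $n=4,5$,
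\begin{equation}\label{eq:identity}
\chi(M)=\AVR(M,g)+\frac{L(M,g)}{4\pi\omega_{n-2}}+v_2 .
\end{equation}
\end{introtheorem}

The same method covers poles in every dimension.

\begin{introtheorem}\label{thm:pole}
If $M$ has a pole, then $L(M,g)\le4\pi\omega_{n-2}(1-\AVR(M,g))$.
\end{introtheorem}

Apart from the existence of $v_2$ and the identity \eqref{eq:identity},
these four theorems are Xu's. The identity is an intrinsic counterpart
of formulas of Dutertre \cite[Theorem~3.9]{Dutertre} for semi-algebraic
sets and of Hu--Zhang \cite{HuZhang} for convex hypersurfaces.

\begin{remark}
No result of \cite{Xu} is assumed, but we keep its overall plan: smooth
the Busemann function and average Chern's formula over its level sets.
We also take from \cite{Xu} the pairing of Hessian comparison with
nonnegative curvature tensors, the use of Milnor's inequality on
four-planes, and the integration by parts that disposes of the cubic
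term when $n=6$. The reduction to a two-dimensional soul and the
monotone flux used for poles come from there as well.

The simplification lies in two steps.
\begin{enumerate}
\item Lemma~\ref{lem:monotone} is an exact monotonicity formula coupling
$P_0$, $P_1$ and $P_2$. It replaces the differential inequalities on
level sets by which \cite[Sections~3, 4 and~7]{Xu} obtains the limit $L$
and bounds $\int P_2$.
\item Proposition~\ref{prop:limits} computes the asymptotics of every
curvature--Hessian contraction of degree less than $n$. Its inductive
step consists of two integrations by parts, and uses the Hessian of the
squared distance only linearly. It replaces the smoothing of that
function, the quadratic and cubic error estimates, and the interpolation
in \cite[Sections~8 and~9]{Xu}. It also makes a separate estimate of the
Gauss--Kronecker term unnecessary.
\end{enumerate}
Both steps rest on the divergence identity of Lemma~\ref{lem:div}.
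\end{remark}

Theorems with Roman numbers are quoted from the published literature.

\section{Curvature contractions and their divergence}\label{sec:algebra}

We use double forms \cite{Labbi}, with the sign rules of Mathai and
Quillen \cite{MQ}. The tensors defined next include the Newton tensors
\cite{Reilly} and the Lovelock tensors \cite{Lovelock}.

\begin{notation}
Work in the exterior algebra of $T^*M\oplus T^*M$. An orthonormal frame
$(e_a)$ gives anticommuting generators
$e^1,\dots,e^n,\hat e^1,\dots,\hat e^n$. For a vector $Y$ and a symmetric
two-tensor $A$, write
\begin{gather*}
Y=\sum Y_ae^a,\qquad \hat Y=\sum Y_a\hat e^a,\qquad
A=\sum A_{ab}\,e^a\hat e^b,\\
\cR=\frac14\sum R_{abcd}\,e^a\hat e^ce^b\hat e^d,\qquad
R_{abcd}=\langle\Rm(e_a,e_b)e_d,e_c\rangle .
\end{gather*}
Here $R_{abab}=K_{ab}$ is the sectional curvature of $e_a\wedge e_b$.
The elements $g,A,\cR$ are even, hence central. Put
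$\alpha^{(m)}=\alpha^m/m!$ for $m\ge0$ and $\alpha^{(m)}=0$ for $m<0$.
Let $[\alpha]$ be the coefficient in $\alpha$ of the parallel element
$g^{(n)}=e^1\hat e^1\cdots e^n\hat e^n$.

For integers $k,j$, call $d=2k+j$ the \emph{degree}, and define
\begin{align*}
\sigma_{k,j}&=\bigl[\cR^{(k)}A^{(j)}g^{(n-d)}\bigr],\\
T_{k,j}(Y,Z)&=\bigl[Y\hat Z\,\cR^{(k)}A^{(j)}g^{(n-1-d)}\bigr],\\
N_{k,j}&=\sigma_{k,j}\,g-T_{k,j}.
\end{align*}
They vanish if $k<0$ or $j<0$. We write $T_{k,j}(A)$ when $A$ has to be
named. Finally, $P_k=\sigma_{k,0}$ and $E_k=T_{k,0}$.
\end{notation}

This agrees with \eqref{eq:P}, and $E_0=g$, $E_1=\frac12\Sc g-\Ric$. The
automorphism $e^a\mapsto\hat e^a$, $\hat e^a\mapsto-e^a$ fixes $g,A,\cR$
and sends $Y\hat Z$ to $Z\hat Y$, so $T_{k,j}$ is symmetric. The
definitions give
\begin{equation}\label{eq:traces}
\tr T_{k,j}=(n-d)\sigma_{k,j},\qquad
\langle T_{k,j},A\rangle=(j+1)\sigma_{k,j+1}.
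\end{equation}

\begin{externaltheorem}[Milnor; see \cite{Chern55,BG}]\label{ext:Milnor}
An algebraic curvature tensor on $\R^4$ with nonnegative sectional
curvature has $P_2\ge0$.
\end{externaltheorem}

\begin{lemma}\label{lem:positive}
Let $k\le2$ and $A\ge0$. Then $\sigma_{k,j}\ge0$, and both $T_{k,j}$ and
$N_{k,j}$ lie between $0$ and $\sigma_{k,j}\,g$. Moreover,
$T_{k,1}(Y\otimes Y)\le|Y|^2E_k$ for every vector $Y$.
\end{lemma}

\begin{proof}
We claim that $[\cR^{(k)}A_1\cdots A_{n-2k}]\ge0$ whenever all
$A_m\ge0$. By multilinearity we may take $A_m=Y_m\hat Y_m$. Choose the
frame so that all $Y_m$ lie in the span of $e_{2k+1},\dots,e_n$. Then
$A_1\cdots A_{n-2k}$ is the square of a determinant times
$\prod_{a>2k}e^a\hat e^a$. The bracket is therefore a nonnegative
multiple of $P_k$ of the restriction of $\Rm$ to the span of
$e_1,\dots,e_{2k}$. That number is $1$ if $k=0$, is a sectional
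curvature if $k=1$, and is nonnegative by Theorem~\ref{ext:Milnor} if
$k=2$.

The claim gives $\sigma_{k,j}\ge0$ and $T_{k,j}\ge0$. If $|Y|=1$, then
$g-Y\hat Y\ge0$, and $(Y\hat Y)^2=0$ gives
\[
g^{(m)}=(g-Y\hat Y)^{(m)}+Y\hat Y\,g^{(m-1)} .
\]
Inserting this in $\sigma_{k,j}$ and in $E_k(Z,Z)$, and using the claim,
we get $\sigma_{k,j}\ge T_{k,j}(Y,Y)$ and $E_k\ge T_{k,1}(Y\otimes Y)$.
\end{proof}

When $A$ is a Hessian, $\diver T_{k,j}$ contains the matrix product of
$T_{k+1,j-2}$ and $A$, which is not controlled by its trace. The next
lemma cancels that product. The correction is modelled on the Gaussian
factor in the Thom form of \cite{MQ}.

\begin{lemma}\label{lem:div}
Let $F$ be a $C^3$ function and let $\eps,c$ be constants. Put
\begin{gather*}
A=\Hess F+\eps g,\qquad w=c-\tfrac12|\nabla F|^2-\eps F,\\
\tT_{k,j}=\sum_{l\ge0}\frac{w^l}{l!}\,T_{k+l,j-2l},\qquad
\tN_{k,j}=\sum_{l\ge0}\frac{w^l}{l!}\,N_{k+l,j-2l}.
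\end{gather*}
If $k\ge-1$ and $2k+j\le n-1$, then
\begin{equation}\label{eq:div}
\diver\tT_{k,j}=-\tN_{k+1,j-1}(\nabla F,\cdot).
\end{equation}
For $j=0$ and $j=1$ this reads
\begin{equation}\label{eq:div-low}
\diver E_k=0,\qquad \diver T_{k,1}=-N_{k+1,0}(\nabla F,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\sum e^a\nabla_{e_a}$, and let $\iota$ be the contraction with
$\iota e^a=0$ and $\iota\hat e^a=F_a$, where $F_a=dF(e_a)$. Both are odd
derivations. We have $Dg=0$, and $D\cR=0$ by the second Bianchi
identity. The Ricci identity and direct contraction give
\[
DA=\frac12\sum R_{abcd}F_d\,e^ae^b\hat e^c=\iota\cR,\qquad
\iota A=dw,\qquad \iota g=-dF .
\]
With $m=n-1-2k-j$, put
\[
\alpha=\cR^{(k)}A^{(j)}g^{(m)},\qquad
\beta=\cR^{(k+1)}A^{(j-1)}g^{(m)} .
\]
Then $D\alpha=(\iota\cR)\,\cR^{(k)}A^{(j-1)}g^{(m)}$, so
\begin{equation}\label{eq:iota}
\iota\beta=D\alpha+dw\,\cR^{(k+1)}A^{(j-2)}g^{(m)}
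-dF\,\cR^{(k+1)}A^{(j-1)}g^{(m-1)} .
\end{equation}
This holds also for $k=-1$, where $\alpha=0$.

The element $\beta$ has degree $n$ in the $\hat e^a$, so $\hat Z\beta=0$
for every vector $Z$. Applying $\iota$ gives
$\hat Z\,\iota\beta=\langle\nabla F,Z\rangle\beta$. Also
$[\hat Z\,D\alpha]=-(\diver T_{k,j})(Z)$. Multiply \eqref{eq:iota} on
the left by $\hat Z$ and take the bracket. The result is
\[
\diver T_{k,j}=-T_{k+1,j-2}(\nabla w,\cdot)-N_{k+1,j-1}(\nabla F,\cdot).
\]
Apply this to each term of $\tT_{k,j}$. The terms containing $\nabla w$
telescope, and \eqref{eq:div} remains.
\end{proof}

\section{The Busemann function and its smoothing}\label{sec:Busemann}

The facts in this section are classical; see \cite{CG,GW,Kasue}.

\begin{notation}
Let $\cS$ be a soul. Outside Section~\ref{sec:soul}, any point of $M$
would serve equally well. Fix $p\in\cS$ and put $\rho=d(\cS,\cdot)$ and
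$\psi=\rho^2/2$. For a ray $\gamma$ from $p$, let
$b_\gamma=\lim_{t\to\infty}(t-d(\gamma(t),\cdot))$. Let $b$ be
$\sup_\gamma b_\gamma$, shifted by a constant so that $\max_{\cS}b=0$.
\end{notation}

\begin{externaltheorem}[Hessian comparison; see \cite{CE,MMU}]
\label{ext:Hessian}
Along every unit-speed geodesic $\gamma$, the function
$\psi(\gamma(t))-t^2/2$ is concave. Hence the distribution
$\cC=g\,dV-\Hess\psi$ is a nonnegative symmetric tensor-valued measure.
\end{externaltheorem}

The usual statement concerns the distance from a point, and concavity
passes to the infimum over the points of $\cS$. For every compactly
supported symmetric $C^1$ tensor $B$ we have
\begin{equation}\label{eq:pairing}
\int_M\langle B,\cC\rangle
=\int_M\bigl(\tr B+(\diver B)(\nabla\psi)\bigr)\,dV,
\end{equation}
and this is nonnegative if $B\ge0$.

\begin{externaltheorem}[Greene--Wu {\cite[Propositions~2.2 and~2.3]{GW}}]
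\label{ext:GW}
For every convex function $f$ on $M$ and every $\eps>0$, there is
$F\in C^\infty(M)$ with $|F-f|<\eps$ and $\Hess F>-\eps g$.
\end{externaltheorem}

\begin{lemma}\label{lem:b}
The function $b$ is convex and $1$-Lipschitz, and $b\le\rho$. Moreover
$b/\rho\to1$ at infinity, and $|\nabla b|=1$ almost everywhere.
\end{lemma}

\begin{proof}
Each $b_\gamma$ is $1$-Lipschitz and convex \cite{CG}, which gives the
first sentence. Suppose $t_i=d(p,x_i)\to\infty$. Along a subsequence,
minimizing segments from $p$ to $x_i$ converge to a ray $\gamma$. Hinge
comparison gives $d(x_i,\gamma(t_i))=o(t_i)$, so
$b_\gamma(x_i)\ge t_i-o(t_i)$. Hence $b/\rho\to1$.

Along a ray from $x$ asymptotic to $\gamma$, the function $b_\gamma$
grows at unit rate. Thus $\sup_{B_x(s)}b_\gamma=b_\gamma(x)+s$ for all
$s>0$. The same identity follows for $b$, so $|\nabla b|=1$ wherever $b$
is differentiable.
\end{proof}

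\begin{lemma}\label{lem:F}
Let $F=F_\eps$ be given by Theorem~\ref{ext:GW} for $f=b$. Then
$|\nabla F|\le1+3\eps$, and $\nabla F_\eps\to\nabla b$ almost everywhere
as $\eps\to0$. If $\xi$ is the final velocity of a shortest unit-speed
segment from $\cS$ to $x\notin\cS$, then at $x$
\begin{equation}\label{eq:radial}
\langle\nabla F,\xi\rangle\ge\frac b\rho-\frac{3\eps}{\min\{1,\rho\}} .
\end{equation}
In particular $\langle\nabla b,\nabla\psi\rangle\ge b$ almost everywhere.
\end{lemma}

\begin{proof}
For a unit vector $Y\in T_xM$ and $0<s\le1$, Taylor's formula gives
\[
\langle\nabla F,Y\rangle\le\frac{b(\exp_xsY)-b(x)+3\eps}{s}.
\]
Taking $s=1$ bounds $|\nabla F|$. If $b$ is differentiable at $x$, let
$\eps\to0$ and then $s\to0$, for both $Y$ and $-Y$. This proves the
convergence. For \eqref{eq:radial}, take $Y=-\xi$ and
$s=\min\{1,\rho(x)\}$. Since $b$ is convex and $b\le0$ on $\cS$, we have
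$b(\exp_xsY)-b(x)\le-s\,b(x)/\rho(x)$. The last assertion follows by
letting $\eps\to0$, because $\nabla\psi=\rho\,\xi$ almost everywhere.
\end{proof}

\section{A monotonicity formula and the integral over balls}
\label{sec:monotone}

\begin{notation}
For $k=0,1,2$, let $\phi_k(s)=(1-s)_+^{2k+2}/(2k+2)!$ for $s\in\R$. Then
$\phi_k'\le0$, and $\phi_k''=\phi_{k-1}$ for $k\ge1$. For $r>0$ put
\begin{align*}
I_k(r)&=r^{2k-n}\int_M\phi_k(b/r)\,P_k\,dV,\\
\delta_k(r)&=r^{2k-n}\int_M\phi_k(b/r)\,\langle E_k,\cC\rangle,
\end{align*}
and $\delta_{-1}=0$. These are finite by Lemma~\ref{lem:b} and
nonnegative by Lemma~\ref{lem:positive}.
\end{notation}

\begin{lemma}\label{lem:monotone}
For $k=0,1,2$ with $2k\le n$,
\begin{equation}\label{eq:monotone}
rI_k'(r)+\delta_k(r)\le\delta_{k-1}(r).
\end{equation}
Consequently $r(I_0+\dots+I_k)'\le-\delta_k\le0$.
\end{lemma}

\begin{proof}
Fix $r$, let $F=F_\eps$ with $\eps<1$, and put $h=\phi_k(F/r)$. The
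support of $h$ lies in a compact set independent of $\eps$. Apply
\eqref{eq:pairing} to $hE_k$, using $\diver E_k=0$ and
$E_k=P_kg-N_{k,0}$:
\begin{equation}\label{eq:first}
\begin{split}
\int h\,\langle E_k,\cC\rangle
={}&\int P_k\bigl((n-2k)h+\langle\nabla h,\nabla\psi\rangle\bigr)\,dV\\
&-\int N_{k,0}(\nabla h,\nabla\psi)\,dV .
\end{split}
\end{equation}
As $\eps\to0$, the left side tends to $r^{n-2k}\delta_k(r)$. By
Lemma~\ref{lem:F} and $\phi_k'\le0$, the first integral on the right has
a limit not exceeding
\[
\int P_k\Bigl((n-2k)\phi_k(b/r)+\frac br\,\phi_k'(b/r)\Bigr)dV
=-r^{n-2k}\cdot rI_k'(r).
\]
This settles $k=0$, since $N_{0,0}=0$.

For $k\ge1$ the function $h$ is $C^3$. Put $B=T_{k-1,1}(\Hess h)$. By
\eqref{eq:traces} and \eqref{eq:div-low},
$\diver B=-N_{k,0}(\nabla h,\cdot)$ and
\[
\int\tr B\,dV=(n-2k+1)\int\langle E_{k-1},\Hess h\rangle\,dV=0 .
\]
So \eqref{eq:pairing} gives
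$-\int N_{k,0}(\nabla h,\nabla\psi)\,dV=\int\langle B,\cC\rangle$. Since
$\phi_k'\le0$ and $\Hess F>-\eps g$,
\[
\Hess h\le r^{-2}\phi_{k-1}(F/r)\,dF\otimes dF+O(\eps)g .
\]
The map $T_{k-1,1}$ is linear, and it preserves order by
Lemma~\ref{lem:positive}. The last part of that lemma now gives
\[
B\le r^{-2}\phi_{k-1}(b/r)\,E_{k-1}+O(\eps)g
\]
on the fixed compact set. Hence
$\limsup_{\eps\to0}\int\langle B,\cC\rangle\le r^{n-2k}\delta_{k-1}(r)$,
and \eqref{eq:first} yields \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The sums $I_0+\dots+I_k$ are nonnegative and nonincreasing, so each
$I_k$ has a finite limit. The function
\[
r^{n+2}I_k(r)=\int_M\frac{(r-b)_+^{2k+2}}{(2k+2)!}\,P_k\,dV
\]
is a $(2k+2)$-fold primitive of $\int_{\{b<r\}}P_k\,dV$. This last
function and all the intermediate primitives are nondecreasing.

If $U$ is a primitive of a nondecreasing function $u$ and
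$r^{-a}U(r)\to c$, then $r^{1-a}u(r)\to ac$. To see this, compare $u(r)$
with its means on $[r/\lambda,r]$ and $[r,\lambda r]$, and let
$\lambda\downarrow1$ after $r\to\infty$. Applying this fact $2k+2$ times
shows that
\begin{equation}\label{eq:ak}
a_k=\lim_{r\to\infty}r^{2k-n}\int_{\{b<r\}}P_k\,dV
\end{equation}
exists and is finite. For any $x\in M$, the ratios of $b$, $\rho$ and
$d(x,\cdot)$ tend to one at infinity. As $P_k\ge0$, we may replace
$\{b<r\}$ in \eqref{eq:ak} by $\{\rho<r\}$ or by $B_x(r)$. The theorem
follows, with $a_k=(2\pi)^k\omega_{n-2k}v_k$.
\end{proof}

Lemma~\ref{lem:monotone} also gives
$\int_1^\infty\delta_1(t)\,dt/t<\infty$. For $2r\le t\le4r$ we have
$\phi_1(b/t)\ge\phi_1(1/2)$ on $\{\rho<r\}$. Therefore, as $r\to\infty$,
\begin{equation}\label{eq:defect}
r^{2-n}\int_{\{\rho<r\}}\langle E_1,\cC\rangle
\le c(n)\int_{2r}^{4r}\delta_1(t)\,\frac{dt}t\longrightarrow0 .
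\end{equation}

\section{Souls of positive dimension}\label{sec:soul}

In this section $s=\dim\cS>0$. Let $\nu\cS$ be the normal bundle,
$R^\perp$ its curvature, and $\exp^\perp$ the normal exponential map.

\begin{externaltheorem}[Perelman \cite{Perelman}, Wilking \cite{Wilking}]
\label{ext:Perelman}
There is a smooth Riemannian submersion $\Pi:M\to\cS$ with
$\Pi(\exp_yv)=y$ for all $v\in\nu_y\cS$. If $\xi(t)$ is a parallel unit
normal field along a unit-speed geodesic of $\cS$, then
$(t,\lambda)\mapsto\exp^\perp(\lambda\xi(t))$, $\lambda\ge0$, is a
totally geodesic isometric immersion of a Euclidean half-plane, and its
$t$-curves are horizontal.
\end{externaltheorem}

Let $\cH$ be the horizontal distribution and $g_{\cH}$ the horizontal
part of $g$. By the theorem, $\exp^\perp$ carries horizontal lifts for
the normal connection to horizontal lifts for $\Pi$. So, for vector
fields $X,Y$ on $\cS$, the bracket of their lifts to $M$ has vertical
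part $-d(\exp_y)_v(R^\perp(X,Y)v)$ at $\exp_yv$. If $X,Y$ are
orthonormal, O'Neill's formula \cite{ONeill} shows that the lifted plane
at that point has curvature
\begin{equation}\label{eq:ONeill}
K_{\cS}(X,Y)-\tfrac34\bigl|d(\exp_y)_v\bigl(R^\perp(X,Y)v\bigr)\bigr|^2
\ge0 .
\end{equation}

\begin{externaltheorem}[Strake \cite{Strake}, Yim \cite{Yim}]
\label{ext:split}
If $R^\perp=0$, then $\Pi$ is locally the projection of a Riemannian
product. If $\cS$ is also simply connected, this holds globally.
\end{externaltheorem}

We recall the reason. The bracket formula makes $\cH$ integrable. Along
a horizontal geodesic, the shape operator $S$ of the fibers then
satisfies $S'+S^2\le0$ on all of $\R$, which forces $S=0$. Thus the
fibers are totally geodesic as well.

\begin{lemma}\label{lem:horizontal}
We have $\cC\ge g_{\cH}\,dV$. Let $J$ be the Jacobian of $\exp^\perp$,
set equal to zero from the cut locus of $\cS$ on. Then $0\le J\le1$, and
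$J(\lambda v)$ is nonincreasing in $\lambda>0$.
\end{lemma}

\begin{proof}
The cut locus is a closed null set and $\cC\ge0$, so it suffices to work
on its complement, where $\psi$ is smooth. On each half-plane of
Theorem~\ref{ext:Perelman}, the field
$\nabla\psi=\lambda\partial_\lambda$ is parallel along the $t$-curves.
Hence $\Hess\psi(X,\cdot)=0$ for $X\in\cH$. Together with
$\Hess\psi\le g$, this gives $\Hess\psi\le g-g_{\cH}$. Finally, $J(0)=1$
and $\lambda\,\partial_\lambda\log J(\lambda v)=\Delta\psi-(n-s)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soul}]
Since $J\le1$, we have $\Vol\{\rho<r\}=O(r^{n-s})$, so $\AVR(M,g)=0$.
Take an orthonormal frame in which $e_1,\dots,e_s$ span $\cH$. Then
\[
\langle E_1,g_{\cH}\rangle=\sum_{m=1}^s\ \sum_{a<b,\ a,b\ne m}K_{ab}.
\]
By Lemma~\ref{lem:horizontal} and \eqref{eq:defect}, the integral of
this function over $\{\rho<r\}$ is $o(r^{n-2})$.

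If $s\ge3$, every $K_{ab}$ occurs in the sum, so $L=0$. If $s=1$, only
the $K_{1b}$ are missing. They vanish by Theorem~\ref{ext:split}, and
again $L=0$. If $s=2$, only $K_{12}$ is missing, and
$K_{12}\le K_{\cS}\circ\Pi$ by \eqref{eq:ONeill}. In this case
\begin{equation}\label{eq:tube}
\begin{split}
L&\le2\lim_{r\to\infty}\int_{\cS}K_{\cS}(y)
\int_{\{v\in\nu_y\cS:\,|v|<1\}}J(rv)\,dv\,dA(y)\\
&\le4\pi\omega_{n-2}\,\chi(\cS)\le8\pi\omega_{n-2}.
\end{split}
\end{equation}

Suppose $L=8\pi\omega_{n-2}$. Then $s=2$ and $\cS$ is a sphere. Since
$J(rv)$ is nonincreasing in $r$, equality in \eqref{eq:tube} forces
$J=1$ almost everywhere over the nonempty open set $W=\{K_{\cS}>0\}$.

Before the cut locus, $J(v)$ is the Jacobian of $d(\exp_y)_v$ on
$\nu_y\cS$, by Theorem~\ref{ext:Perelman}. Rauch's theorem says that
this linear map does not increase lengths, so it is isometric where
$J(v)=1$. For $y\in W$, \eqref{eq:ONeill} and continuity now give
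$\frac34|R^\perp(X,Y)v|^2\le K_{\cS}(y)$ for all $v\in\nu_y\cS$. Hence
$R^\perp=0$ on $W$. For $y\notin W$, the same conclusion follows from
\eqref{eq:ONeill} with $v$ small.

By Theorem~\ref{ext:split}, $M$ is a Riemannian product of $\cS$ and a
fiber. As $J=1$ almost everywhere over $W$, the balls in the fiber about
its point on $\cS$ have Euclidean volume. The fiber is therefore
$\R^{n-2}$, by the equality case of Bishop's theorem. Conversely, on
$(\mathbb S^2,h)\times\R^{n-2}$ the Gauss--Bonnet theorem gives
$\int_{\{\rho<r\}}\Sc\,dV=8\pi\omega_{n-2}r^{n-2}$.
\end{proof}

\section{Asymptotics of the curvature--Hessian contractions}
\label{sec:limits}

In this section and the next, $3\le n\le6$.

\begin{notation}
For $i=1,2,\dots$, give $M$ the metric $i^{-2}g$. All objects now refer
to this metric, so $b$ and $\rho$ are divided by $i$. We omit the index
$i$, and all limits are taken as $i\to\infty$. Let $F$ be given by
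Lemma~\ref{lem:F} with $\eps=\eps_i\le1/i$. If $n=6$, take $\eps_i$ so
small that
\begin{equation}\label{eq:choice}
\int_{\{b\le3\}}|P_3|\,\bigl|1-|\nabla F|^2\bigr|\,dV\le\frac1i .
\end{equation}
This is possible by dominated convergence at fixed $i$, because
$|\nabla F_\eps|\to|\nabla b|=1$ almost everywhere. The contractions of
Section~\ref{sec:algebra} are formed with
\[
A=\Hess F+\eps g\ge0,\qquad
w=\tfrac12+\sqrt\eps-\tfrac12|\nabla F|^2-\eps F .
\]
A \emph{band} is a set $\{t_0\le F\le t_1\}$ with fixed $0<t_0<t_1$. A
\emph{test function} is an element of $C_c^\infty((0,\infty))$. In
integrals over $M$, functions of one variable are evaluated at $F$, and
$dV$ is understood.
\end{notation}

For $t_0>0$, the sets $\{F\ge t_0\}$ eventually leave every compact
subset of $M$, so $b/\rho\to1$ uniformly on them. By Lemma~\ref{lem:F},
$|\nabla F|\to1$ uniformly there, and $|\nabla F-\nabla\rho|\to0$ in
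$L^\infty$. Thus, on every band, $w\ge0$ for large $i$, and
\begin{equation}\label{eq:band}
w\to0,\qquad|\nabla F|\to1,\qquad|\nabla\psi-F\nabla F|\to0
\qquad\text{in }L^\infty .
\end{equation}
Rescaling \eqref{eq:ak} gives, for $k\le2$, $2k\le n$ and $t>0$,
\begin{equation}\label{eq:sublevel}
\int_{\{F<t\}}P_k\longrightarrow a_kt^{n-2k}.
\end{equation}

\begin{proposition}\label{prop:limits}
Let $k,j\ge0$ and $2k+j\le n-1$, and put
\[
u_{k,j}(t)=\frac1{j!}\Bigl(\frac d{dt}\Bigr)^{j+1}
\bigl(a_kt^{n-2k}\bigr).
\]
Then, for every test function $\eta$,
\begin{equation}\label{eq:limits}
\int_M\eta\,\sigma_{k,j}\to\int_0^\infty\eta\,u_{k,j}\,dt,\qquad
\int_M\eta\,N_{k,j}(\nabla F,\nabla F)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
For $j=0$, the first limit follows from \eqref{eq:sublevel}. Since
$N_{0,0}=0$, the proposition holds in degree zero. Assume it in degree
$d\le n-2$. We prove it in degree $d+1$, and may suppose $\eta\ge0$.

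Every nonzero contraction of degree at most $d+1\le5$ has $k\le2$, so
Lemma~\ref{lem:positive} applies to it. Put
\[
m=\sum_{2k+j=d+1}\int_M\eta\,\sigma_{k,j}\ge0 .
\]
This is finite for each $i$, but we do not yet know that it is bounded.

Fix $k\ge-1$ and $j\ge0$ with $2k+j=d$. Write $\tT=\tT_{k,j}$,
$\tN=\tN_{k+1,j-1}$ and $u=u_{k,j}$, with $u=0$ if $k=-1$. The terms of
$\tT$ have degree $d$, and those of $\tN$ have degree $d+1$. By the
induction hypothesis and Lemma~\ref{lem:positive}, all contractions of
degree $d$ are bounded in $L^1$ on each band. By \eqref{eq:band},
$\tT-T_{k,j}\to0$ in $L^1$ there. Now use
$T_{k,j}=\sigma_{k,j}g-N_{k,j}$, \eqref{eq:traces}, \eqref{eq:band} and
the induction hypothesis. For every test function $\theta$ we obtain
\begin{equation}\label{eq:known}
\begin{aligned}
\int_M\theta\tr\tT&\to(n-d)\int\theta u\,dt,\\
\int_M\theta\,\tT(\nabla F,\nabla F)&\to\int\theta u\,dt,\\
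\int_M\theta\,\tT(\nabla F,\nabla\psi)&\to\int\theta\,tu\,dt .
\end{aligned}
\end{equation}

\textbf{Step (1).} Take $\theta(t)=\eta(t)/t$. For large $i$ we have
$\theta\tT\ge0$, because $w\ge0$ on its support. So \eqref{eq:pairing}
and \eqref{eq:div} give
\[
\int_M\theta\,\tN(\nabla F,\nabla\psi)
\le\int_M\theta\tr\tT+\int_M\theta'\,\tT(\nabla F,\nabla\psi).
\]
By \eqref{eq:known}, the right side tends to
$\int\theta\,\bigl((n-d)u-(tu)'\bigr)\,dt$. This is zero, since $u$ is a
multiple of $t^{n-1-d}$. On the left, replacing $\tN$ by $N_{k+1,j-1}$
and $\nabla\psi$ by $F\nabla F$ makes an error $o(1)m$, by
\eqref{eq:band} and Lemma~\ref{lem:positive}. Therefore
\begin{equation}\label{eq:step1}
0\le\int_M\eta\,N_{k+1,j-1}(\nabla F,\nabla F)\le o(1)(1+m).
\end{equation}

\textbf{Step (2).} Let $k\ge0$. Integrating the divergence of
$\eta\,\tT(\nabla F,\cdot)$ and using \eqref{eq:div} gives
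\[
\int_M\eta\,\langle\tT,A\rangle
=-\int_M\eta'\,\tT(\nabla F,\nabla F)+\eps\int_M\eta\tr\tT
+\int_M\eta\,\tN(\nabla F,\nabla F).
\]
By \eqref{eq:traces} and \eqref{eq:band}, the left side is
$(j+1)\int_M\eta\,\sigma_{k,j+1}+o(1)m$. By \eqref{eq:known} and
\eqref{eq:step1}, the right side is $\int\eta u'\,dt+o(1)(1+m)$. Since
$u'=(j+1)u_{k,j+1}$,
\begin{equation}\label{eq:step2}
\int_M\eta\,\sigma_{k,j+1}=\int\eta\,u_{k,j+1}\,dt+o(1)(1+m).
\end{equation}

\textbf{Step (3).} Every summand of $m$ appears on the left of
\eqref{eq:step2}, except $\int_M\eta P_{(d+1)/2}$ when $d$ is odd. That
summand is bounded by \eqref{eq:sublevel}. Adding, we get
$m\le O(1)+o(1)m$, so $m$ is bounded. Now \eqref{eq:step1} and
\eqref{eq:step2} give \eqref{eq:limits} in degree $d+1$. The case $k=-1$
of \eqref{eq:step1} is the one that covers $N_{0,d+1}$.
\end{proof}

\section{Chern's formula and the sharp bounds}\label{sec:GBC}

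\begin{externaltheorem}[Allendoerfer--Weil \cite{AW}, Chern \cite{Chern45}]
\label{ext:Chern}
Let $\Omega$ be a compact Riemannian $n$-manifold with smooth boundary,
outward unit normal $\nu$, and second fundamental form
$S(X,Y)=\langle\nabla_X\nu,Y\rangle$. Then
\[
\chi(\Omega)=\frac1{(2\pi)^{n/2}}\int_\Omega P_{n/2}\,dV
+\sum_{0\le2k<n}
\frac{\int_{\partial\Omega}T_{k,n-1-2k}(S)(\nu,\nu)\,dA}
{(2\pi)^k(n-2k)\,\omega_{n-2k}},
\]
where the first term is omitted for odd $n$.
\end{externaltheorem}

Because of the factor $\nu\hat\nu$, the boundary integrands do not
depend on how $S$ is extended to a symmetric form on $T\Omega$. The
nonorientable case follows from the orientable one by a double cover.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of Section~\ref{sec:limits}. For large $i$, the
exhaustion $F$ has no critical point in $\{F\ge1\}$. So, for $t\ge1$,
the domain $\Omega_t=\{F\le t\}$ is a deformation retract of $M$. Choose
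$0\le\eta\in C_c^\infty((1,2))$ with $\int\eta\,dt=1$, and put
$\zeta(t)=\int_t^\infty\eta$. We average Theorem~\ref{ext:Chern} for
$\Omega_t$ against $\eta(t)\,dt$.

Let $j=n-1-2k$. On $\partial\Omega_t$, the form $S$ is the restriction
of $\Hess F/|\nabla F|$. The binomial formula gives
$T_{k,j}(\Hess F)=\sum_{l=0}^j(-\eps)^lT_{k,j-l}(A)$, and each
$T_{k,j-l}(A)$ is bounded in $L^1$ on bands by
Proposition~\ref{prop:limits}. The coarea formula, \eqref{eq:band} and
\eqref{eq:limits} therefore give
\begin{equation}\label{eq:boundary}
\begin{split}
\int\eta(t)\int_{\partial\Omega_t}T_{k,j}(S)(\nu,\nu)\,dA\,dt
&=\int_M\eta\,T_{k,j}(A)(\nabla F,\nabla F)+o(1)\\
&\longrightarrow\int\eta\,u_{k,j}\,dt=(n-2k)a_k .
\end{split}
\end{equation}
Since $a_k=(2\pi)^k\omega_{n-2k}v_k$, we conclude that
\begin{equation}\label{eq:GB}
\chi(M)=\sum_{0\le2k<n}v_k
+\lim_{i\to\infty}\frac1{(2\pi)^{n/2}}\int_M\zeta P_{n/2},
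\end{equation}
where the last term is omitted for odd $n$. If $n=4$, that term equals
$v_2$ by \eqref{eq:sublevel}. Hence $\chi(M)=v_0+v_1$ for $n=3$, and
$\chi(M)=v_0+v_1+v_2$ for $n=4,5$. This proves \eqref{eq:identity}, and
also \eqref{eq:Euler} for $n\le5$, since $v_2\ge0$.

Let $n=6$. Then $E_3=0$, so \eqref{eq:div-low} becomes
$\diver T_{2,1}=-P_3\,dF$. Following \cite{Xu}, integrate the divergence
of $\zeta\,T_{2,1}(\nabla F,\cdot)$. With \eqref{eq:traces} this gives
\[
\int_M\zeta P_3|\nabla F|^2
=2\int_M\zeta\sigma_{2,2}-\eps\int_M\zeta\sigma_{2,1}
-\int_M\eta\,T_{2,1}(\nabla F,\nabla F).
\]
By \eqref{eq:choice}, the left side is $\int_M\zeta P_3+o(1)$. The first
term on the right is nonnegative by Lemma~\ref{lem:positive}. The second
tends to zero, because $\diver E_2=0$ and \eqref{eq:sublevel} give
\[
\int_M\zeta\sigma_{2,1}=\int_M\zeta\langle E_2,A\rangle
=\int_M\eta\,E_2(\nabla F,\nabla F)+2\eps\int_M\zeta P_2=O(1).
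\]
The third tends to $-2a_2=-(2\pi)^3v_2$ by \eqref{eq:boundary}. So the
last term of \eqref{eq:GB} is at least $-v_2$, and
$\chi(M)\ge v_0+v_1$. This is \eqref{eq:Euler}.

It remains to prove \eqref{eq:sharp} and its equality statement. For a
soul of positive dimension, both are Theorem~\ref{thm:soul}. If the soul
is a point, then $\chi(M)=1$, and \eqref{eq:Euler} gives
\[
L\le4\pi\omega_{n-2}(1-\AVR(M,g))\le8\pi\omega_{n-2}(1-\AVR(M,g)).
\]
Equality throughout forces $\AVR(M,g)=1$, so $M$ is isometric to $\R^n$
by the Bishop--Gromov theorem. Conversely, both sides of
\eqref{eq:sharp} vanish on $\R^n$.
\end{proof}

\begin{remark}
Sections~\ref{sec:monotone} and~\ref{sec:limits} use the restrictions
$k\le2$ and $n\le6$ only to apply Lemma~\ref{lem:positive}. That lemma
fails for $k=3$, by Geroch's example \cite{Geroch}, and we make no claim
about Theorem~\ref{thm:main} for general manifolds with $n\ge7$.
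\end{remark}

\section{Manifolds with a pole}\label{sec:pole}

\begin{proof}[Proof of Theorem~\ref{thm:pole}]
Let $p$ be the pole and use $\{p\}$ in place of $\cS$. Every geodesic
from $p$ is a ray, so $b=\rho$. This function is convex, and smooth away
from $p$. In Section~\ref{sec:limits} we may therefore take $F=\rho$,
$\eps=0$ and $w=0$. Then $\tT=T$, $\tN=N$ and $\nabla\psi=F\nabla F$, so
the errors $o(1)m$ in \eqref{eq:step1} and \eqref{eq:step2} are absent.
For $k\le1$, Steps (1) and (2) use the induction hypothesis only for
$k\le1$, and Lemma~\ref{lem:positive} only for at most two curvature
factors. Hence Proposition~\ref{prop:limits} holds for $k=0,1$ in every
dimension.

Put $Y=\bigl((n-2)T_{0,n-1}+T_{1,n-3}\bigr)(\nabla\rho,\cdot)$. In degree
$n$ we have $N_{k,j}=\sigma_{k,j}g$, and $\sigma_{0,n}=\det\Hess\rho=0$.
So \eqref{eq:traces} and \eqref{eq:div} give
\begin{align*}
\diver Y&=(n-2)(n\sigma_{0,n}-\sigma_{1,n-2})
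+(n-2)\sigma_{1,n-2}-\sigma_{2,n-4}\\
&=-\sigma_{2,n-4}\le0 .
\end{align*}
The flux of $Y$ through $\partial B_p(t)$ is thus at most its limit as
$t\downarrow0$, which is $(n-2)n\omega_n$ for each rescaled metric. As
in \eqref{eq:boundary}, the average of this flux against $\eta(t)\,dt$
tends to $(n-2)(na_0+a_1)$. Since $2\pi\omega_{n-2}=n\omega_n$, we obtain
$v_0+v_1\le1$, which is the assertion.
\end{proof}

\end{document}
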